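\documentclass[aps,prd,eqsecnum,11pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cV}{{\cal V}}
\newcommand{\eh}{\hat\varepsilon}

\begin{document}

\title{Exact Linear Response and the Stability of de Sitter Spacetime with Conformal Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linearized semi-classical Einstein equations for conformal matter about the Bunch-Davies state are solved exactly. The non-local polarization kernel is retained, no reduction of order is made, and arbitrary smooth perturbations of both the metric and the quantum state are allowed. The retarded solution is shown to exist, to be unique up to gauge, and to obey a pointwise bound on the full Riemann tensor which holds up to and including the cosmological horizon and has the optimal exponent. The boundary between stable and unstable values of the couplings is found in closed form. Together these results give a necessary and sufficient condition for linear asymptotic stability, where previously only mode analyses and approximate solutions were available. For curvatures far below the Planck scale the tracefree sector has at most two runaway exponents. The solutions free of them are constructed causally, and their departure from the classical Einstein equations is bounded uniformly in time. In particular the cosmological horizon modes of Anderson, Molina-Par\'{\i}s and Mottola are extended to exact solutions, which are not amplified at the horizon. Their energy density falls as $a^{-4}$, but their stresses fall only as $a^{-3+2\varepsilon+\cdots}$, where $\varepsilon=32\pi G_N H^2 b$ and $b$ is the Weyl squared coefficient of the trace anomaly.
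\end{abstract}

\maketitle

\section{Introduction}

In semi-classical gravity a classical metric is coupled to the mean stress tensor of quantum matter,
\be
G^a_{\ b}+\Lambda\,\delta^a_{\ b}=8\pi G_N\langle T^a_{\ b}\rangle_R\,.
\label{sce}
\ee
De Sitter spacetime with the matter in the Bunch-Davies (BD) state solves these equations. Whether it is physically relevant depends on the fate of nearby solutions. This is harder to decide than in the classical theory, because the linearization of (\ref{sce}) is of fourth order and contains an integral over the past history of the metric. A natural requirement, proposed in \cite{AMM03} as a test of the semi-classical approximation itself, is that all gauge invariant linear perturbations stay bounded.

Anderson, Molina-Par\'{\i}s and Mottola \cite{AMM} applied this test to conformal matter in de Sitter space. They separated the variations of $\langle T^a_{\ b}\rangle$ driven by the metric (the first kind) from those due to an independent change of state (the second kind), and considered spatially scalar perturbations with $\delta R=0$. They argued, without solving the non-local equation, that the non-trivial solutions of the first kind are Planckian. Among those of the second kind they found approximate solutions, the cosmological horizon modes, whose stress tensor redshifts as $a^{-4}$. A static superposition of these modes diverges on the horizon, which led them to suggest that backreaction is large there.

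Later work has followed three lines. Fr\"ob, Papadopoulos, Roura and Verdaguer \cite{FPRV} treated all helicities and perturbed initial states, and found de Sitter space to be an attractor (see also \cite{HFLY}). They first reduced the order of the equations \cite{red}, an approximation in which the non-local term drops out. The separable modes of the unreduced equations were studied holographically by Chesler and Loeb \cite{CL}, by Ghosh, Kiritsis, Nitti and Nourry \cite{GKNN}, and by Ishibashi, Maeda and Okamura \cite{IMO}, following the Euclidean calculation of \cite{HHR}. These authors obtained the spectral function which reappears below as (\ref{F}), and located the onset of mode instability asymptotically, numerically, or for real mass squared. Finally, Meda and Pinamonti \cite{MP} for a scalar model, and Galanda {\it et al.} \cite{GMMPS} for the Einstein-Klein-Gordon system, proved well-posedness and late time bounds for the non-local equations about flat space. The latter authors conjecture that linear stability, which fails there, is recovered about de Sitter space.

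A mode analysis does not show that a general perturbation evolves uniquely, that its growth is controlled by the modes, or that it remains regular at the horizon. Reduction of order does not estimate its own error. To our knowledge these questions have remained open in de Sitter space. In this paper we answer them for conformal matter, with three main results.
\begin{itemize}
\item The general retarded solution, for all helicities and both kinds of variation, is (\ref{solR})-(\ref{solE}). Its curvature obeys the bound (\ref{main}) on the closed region inside the horizon, and the exponent in that bound cannot be lowered.
\item De Sitter space is linearly asymptotically stable if and only if (\ref{crit}) holds, with the critical coupling given exactly by (\ref{lc1})-(\ref{lc2}).
\item At small curvature the tracefree solutions without runaways are constructed exactly and obey the uniform error bound (\ref{low}). Those built on horizon modes are regular on the horizon and decay with the exponent (\ref{tail}), which is slower than $a^{-4}$.
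\end{itemize}

Section II recalls the variation of the stress tensor and poses the problem. Section III constructs retarded functions of the de Sitter wave operator. In Section IV the non-local term is identified as one of these, which reduces the linear response equations to algebra. Section V counts the zeros of the resulting response function. The solutions are given in Section VI and applied to the horizon modes in Section VII, and Section VIII is a summary. Appendix A evaluates the kernel and Appendix B proves the estimates. We use the curvature conventions of \cite{AMM} and set $\hbar=c=1$. The Hubble constant of the self-consistent background is $H=1$ unless it is displayed.

\section{Linear Response about the Bunch-Davies State}

In this section we state the physical input and the class of perturbations considered. The background is
\be
ds^2=-dt^2+a^2d\vec x^{\,2}=a^2(-d\eta^2+d\vec x^{\,2})\,,\qquad a=e^t=-1/\eta\,.
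\ee
An index $0$ refers to $\eta$, and $\triangle=\partial_i\partial_i$. The matter enters through the coefficients $b>0$ and $b'$ of the Weyl squared and Euler terms in its trace anomaly. Let $-A_{ab}$ and $-B_{ab}$ be the variational derivatives of $\int C_{abcd}C^{abcd}$ and $\int R^2$ with respect to $g^{ab}$, and let $\alpha_R(\mu^2)$ and $\beta_R$ be their renormalized couplings.

The variation of the stress tensor under $g_{ab}\to g_{ab}+h_{ab}$ was computed in \cite{HW,Star81,CV}. In the notation of Sec. III of \cite{AMM} it is
\begin{align}
\delta\langle T^a_{\ b}\rangle_R&=N^a_{\ b}-\Big(\beta_R+\frac b9\Big)\delta B^a_{\ b}-2b'\,\delta\,{}^{(3)}\!H^a_{\ b}+a^{-4}\,\delta\langle\bar T^a_{\ b}\rangle_R\,,\label{dT}\\
N_{ab}&=-\frac{b}{a^2}\left\{\Big(K+\frac{\alpha_R}{b}\Big)\delta\bar A_{ab}+8\,\partial_c\partial_d\big[(\ln a)\,\delta\bar C_{a\ b}^{\ c\ d}\big]\right\}.\label{N}
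\end{align}
Barred curvatures are those of the perturbation $a^{-2}h_{ab}$ of flat space, so that $\delta\bar A_{ab}=-4\partial_c\partial_d\,\delta\bar C_{a\ b}^{\ c\ d}=a^2\delta A_{ab}$. Also
\be
{}^{(3)}\!H_{ab}=-R_a^{\ c}R_{cb}+\tfrac23RR_{ab}+\tfrac12R_{cd}R^{cd}g_{ab}-\tfrac14R^2g_{ab}-2C_{acbd}R^{cd}\,.
\ee
The last term of (\ref{dT}) is the variation of the second kind. It is conserved, tracefree and independent of $h_{ab}$. On a spatial Fourier mode the logarithmic kernel acts as
\be
Kf(\eta)=-2\lim_{\xi\to0}\left\{[\ln(\mu\xi)+\gamma]f(\eta)+\int_{-\infty}^{\eta-\xi}\!d\eta'\,\frac{\cos k(\eta-\eta')}{\eta-\eta'}f(\eta')\right\},
\label{K}
\ee
with $\gamma$ Euler's constant. In position space it is supported on the past light cone.

We use one general property of this response. Since the BD state is de Sitter invariant and the renormalization is covariant, the map $h_{ab}\mapsto N_{ab}$ commutes with the de Sitter isometries. No other physical input is needed.

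The tensor $E^a_{\ b}\equiv\delta G^a_{\ b}$ is gauge invariant and conserved, and $E^a_{\ a}=-\delta R$. For any scalar $f$ define the conserved tensor
\be
Y_{ab}[f]=(\nabla_a\nabla_b-g_{ab}\Box-3g_{ab})f\,,\qquad Y^a_{\ a}[f]=-3(\Box+4)f\,.
\ee
Varying the local tensors about $R^a_{\ b}=3\delta^a_{\ b}$, with mixed indices, gives
\be
\delta\,{}^{(3)}\!H=2E\,,\qquad \delta B=2Y[\delta R]-24E\,,\qquad \delta A=2\,\cD E\,,
\ee
where
\be
\cD E_{ab}\equiv(-\Box+4)E_{ab}-\tfrac13(\nabla_a\nabla_b-g_{ab}\Box+3g_{ab})E^c_{\ c}\,.
\ee
The operator $\cD$ maps conserved tensors to conserved tracefree ones, which we call TT in the four dimensional sense. On TT tensors it is $-\Box+4$. It annihilates $Y[f]$, which is the value of $E$ for the conformal perturbation $h_{ab}=-fg_{ab}$.

Introduce the dimensionless couplings
\be
\varepsilon=32\pi G_NH^2b\,,\quad \zeta=16\pi G_NH^2\Big(\beta_R+\frac b9\Big),\quad \kappa_1=1+32\pi G_NH^2b'\,,\quad \kappa=\kappa_1-12\zeta\,.
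\ee
We assume $\kappa\ne0$, so that the effective Newton constant $G_N/\kappa$ is finite. The linearization of (\ref{sce}) is then
\be
\kappa E_{ab}+\zeta\,Y_{ab}[\delta R]-8\pi G_NN_{ab}=J_{ab}\,,
\label{forced}
\ee
with $J_{ab}=8\pi G_Na^{-2}\delta\langle\bar T_{ab}\rangle_R$.

Because (\ref{forced}) has memory, its initial data consist of a history. Call a field {\it retarded} if it is smooth and vanishes before some time $t_0$. No condition is imposed at spatial infinity. Suppose a retarded $h_{ab}$ is prepared in any manner before a time $t_1$ and satisfies the linear response equations afterwards. Then the left side of (\ref{forced}) defines a retarded conserved tensor $J_{ab}$, which for $t\ge t_1$ equals the state dependent term. It vanishes for $t\ge t_1$ if the perturbation is of the first kind. Hence all such problems are solved at once by solving (\ref{forced}) for an arbitrary retarded conserved $J_{ab}$. A formulation of this type was used about flat space in \cite{MP,GMMPS}.

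\section{Retarded Functions of the Wave Operator}

In flat space (\ref{forced}) can be solved by a Laplace transform in time. In this section we construct a substitute for de Sitter space. It combines the Hille-Phillips calculus of semigroups \cite{HP} with the idea of representing a non-local operator by a local problem in one more dimension \cite{CS,EGV}.

Given a retarded scalar $q$, let $V(s)=U(s)q$ be the retarded solution of
\be
\partial_s^2V=\Big(-\Box+\frac94\Big)V\quad(s\ge0)\,,\qquad V(0)=q\,.
\label{ext}
\ee
This is the Dirichlet problem for a five dimensional wave equation with a timelike boundary. It has a unique smooth solution, which propagates causally and is written out in Appendix A. In particular $V$ vanishes for $s>t-t_0$. Uniqueness implies $U(s_1)U(s_2)=U(s_1+s_2)$.

Let $\Phi(\nu)$ be holomorphic and polynomially bounded in some right half plane. It is the Laplace transform of a distribution $\varphi(s)$ supported in $s\ge0$, and we define an operator with the same name by
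\be
\Phi\,q=\int ds\,\varphi(s)\,U(s)q\,,\qquad \Phi(\nu)=\int ds\,\varphi(s)\,e^{-\nu s}\,.
\label{calc}
\ee
At each point $U(s)q$ is smooth in $s$ and vanishes for large $s$, so $\Phi q$ is well defined and retarded. Its value at a point depends only on $q$ in the causal past of that point, and the construction is de Sitter covariant. By the semigroup law, products of functions correspond to products of operators. In particular $1/\Phi$ gives the two-sided inverse of $\Phi$ on retarded fields whenever it belongs to the same class. By (\ref{ext}) the function
\be
w\equiv\nu^2-\tfrac14
\ee
corresponds to the conformal wave operator $-\Box+2$.

For TT tensors we use the same definition with $9/4$ replaced by $17/4$ in (\ref{ext}), so that $w$ corresponds to $\cD$. The trace of $V_{ab}$ satisfies a homogeneous wave equation with zero data, and so vanishes. The same then holds for its divergence, since $\nabla^a\Box V_{ab}=(\Box+5)\nabla^aV_{ab}-2\nabla_bV^a_{\ a}$. Thus every $\Phi$ maps TT tensors to TT tensors.

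The scalar and tensor operators are simply related. Let $X^A$ be the coordinates of the five dimensional Minkowski space in which de Sitter space is the unit hyperboloid. They include the null coordinate $X^+=a$ and $X^i=ax^i\equiv y^i$, and they satisfy $\nabla_a\nabla_bX^A=-g_{ab}X^A$. Define the scalars
\be
q^{AB}[T]=T^{ab}\,\nabla_aX^A\,\nabla_bX^B\,.
\ee
When $\Box$ is applied to this product, the cross terms are proportional to the divergence and the trace of $T$. For a TT tensor one therefore has $\Box\,q^{AB}[T]=q^{AB}[(\Box-2)T]$. Hence $q^{AB}$ carries the tensor version of (\ref{ext}) into the scalar one, and
\be
q^{AB}[\Phi T]=\Phi\,q^{AB}[T]\,.
\label{inter}
\ee
This treats all helicities together. Up to a constant factor, $q^{++}[E]$ is the variable $q$ of \cite{AMM}.

To measure the size of a field we use the coordinates $(t,\vec y)$. The region inside the horizon of the observer at $\vec x=0$ is $|\vec y|<1$, and these coordinates are regular at $|\vec y|=1$. Put
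\be
\|f\|_m(t)=\max_{i+|\alpha|\le m}\ \sup_{|\vec y|\le1}\ \big|\partial_t^i\partial_y^\alpha f(t,\vec y)\big|\,,
\ee
taking for a tensor its components in the orthonormal frame $(dt,\,a\,dx^i)$. By translation invariance everything below holds for every comoving observer, with the same constants.

The following estimate is proved in Appendix B. Let $\omega>-2$, $\omega\ne-1$. Suppose that
\begin{itemize}
\item[(i)] $\Phi$ is holomorphic and polynomially bounded in $\re\nu\ge\omega$;
\item[(ii)] $|\Phi(\nu)|\le B(1+|\nu|)^M$ on $\re\nu=\omega$, for an integer $M\ge0$;
\item[(iii)] if $\omega<-1$, then $\Phi(1)=\Phi(-1)$.
\end{itemize}
Then for every retarded scalar or TT tensor $f$,
\be
\|\Phi f\|_m(t)\le C\,B\int_0^\infty dT\,e^{(\omega-\frac32)T}\,\|f\|_{m+n}(t-T)\,,\qquad n=2M+10\,,
\label{est}
\ee
where $C$ depends only on $\omega$, $m$ and $M$.

\section{Covariant Form of the Linear Response Equations}

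We now show that the non-local term is one of the operators (\ref{calc}). By the antisymmetry of the Weyl tensor, only spatial derivatives occur in the last term of (\ref{N}) for the $00$ component. They commute with $\ln a$, so that
\be
N_{00}=-2b\,a^{-2}\left(\frac K2-\ln a+\frac{\alpha_R}{2b}\right)a^2\,\delta A_{00}\,.
\label{N00}
\ee
Appendix A establishes the exact identity, valid on all retarded scalars,
\be
a^{-2}\left(\frac K2-\ln a\right)a^2=\Psi-\ln\mu\,,\qquad \Psi(\nu)\equiv\psi\big(\nu+\tfrac12\big)\,,
\label{ident}
\ee
where $\psi=\Gamma'/\Gamma$. The approximate cancellation between $K$ and the secular term $\ln a$ which was observed in \cite{AMM} is explained by (\ref{ident}): their difference is de Sitter invariant.

Define the renormalization group invariant coupling
\be
\lambda=\frac{\alpha_R(\mu^2)}{2b}+\ln\frac H\mu\,,
\ee
and consider the symmetric tensor $\Theta[h]=N+4b(\Psi+\lambda)\cD E$. Since $q^{++}[T]=T_{00}$, Eqs. (\ref{inter}), (\ref{N00}) and (\ref{ident}) say that $q^{++}[\Theta[h]]=0$ for every retarded $h$.

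This forces all of $\Theta$ to vanish. Fix a point. By causality $h$ may be cut off to have compact support without changing $\Theta$ near that point. Its image under any isometry close to the identity is then again retarded. Since $h\mapsto\Theta[h]$ is covariant, $q^{AB}[\Theta]\,n_An_B=0$ at the point for an open set of null vectors $n_A$. A quadratic form which vanishes on an open part of the null cone is a multiple of the five dimensional metric. The multiple is zero because $q^{AB}X_B=0$. Hence $\Theta=0$.

The complete linear response equations are therefore
\be
\kappa E+\zeta\,Y[\delta R]+\varepsilon\,(\Psi+\lambda)\,\cD E=J\,.
\label{master}
\ee
On TT tensors the left side is $\varepsilon FE$, where
\be
F(\nu)=Z+\Big(\nu^2-\frac14\Big)\Big[\psi\big(\nu+\tfrac12\big)+\lambda\Big]\,,\qquad Z\equiv\frac\kappa\varepsilon\,.
\label{F}
\ee
Up to normalization and a redefinition of constants, (\ref{F}) is the spectral function found holographically in \cite{CL,GKNN,IMO}. This is an independent check of the derivation. The new content of (\ref{master}) is that $F$ is an invertible causal operator on arbitrary perturbations.

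\section{Zeros of the Response Function}

By (\ref{est}), growth in time is governed by the zeros of $F$. In this section they are counted, with multiplicity, for all real $Z$ and $\lambda$.

\subsection{The right half plane}

The function $F$ is holomorphic for $\re\nu>-\frac32$ and real on the real axis, and $F\sim\nu^2\ln\nu$ at infinity in that half plane. On the imaginary axis,
\be
\im F(iu)=-\frac\pi2\Big(u^2+\frac14\Big)\tanh\pi u<0\qquad(u>0)\,.
\ee
Follow $\arg F$ from $\nu=+\infty$ along a large quarter circle to $+i\infty$, and then down to $\nu=0$. It reaches a value just above $\pi$ on the arc, and is confined to $(\pi,2\pi)$ on the axis. It ends at $2\pi$ if $F(0)>0$ and at $\pi$ if $F(0)<0$. By reflection symmetry and the argument principle, $F$ has exactly two zeros in $\re\nu>0$ in the first case and exactly one in the second. If $F(0)=0$ there is still a positive zero, because $F'(0)=-\psi'(\frac12)/4<0$. Therefore
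\be
\nu_*\equiv\max\{\re\nu:\ F(\nu)=0\}>0
\ee
for all values of the couplings.

\subsection{The critical coupling}

To decide when $\nu_*<\frac32$, consider $g=F/w=Z/w+\Psi+\lambda$ on the line $\nu=\frac32+iu$. There $w=(1+iu)(2+iu)$ and $\im\Psi=uS(u)$, where
\be
S(u)=\sum_{j=2}^\infty\frac1{j^2+u^2}=\frac{\pi\coth\pi u}{2u}-\frac1{2u^2}-\frac1{1+u^2}\,.
\ee
Consequently
\be
\im g=\frac{3u}{|w|^2}\,\big[{\cal Z}(u)-Z\big]\,,\qquad {\cal Z}(u)\equiv\frac13(1+u^2)(4+u^2)\,S(u)\,.
\label{Zu}
\ee
Each ratio $(4+u^2)/(j^2+u^2)$ with $j\ge2$ is non-decreasing in $u\ge0$. Hence ${\cal Z}(u)$ increases strictly from
\be
Z_0=\frac43\Big(\frac{\pi^2}6-1\Big)
\ee
to infinity. Since $g\sim\ln\nu$ at infinity, the number of zeros in $\re\nu>\frac32$ is $1/\pi$ times the change of $\arg g$ as $u$ decreases from $\infty$ to $0$, provided no zero lies on the line. Write $g_0=g(\frac32)=\frac Z2+1-\gamma+\lambda$.

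If $Z\le Z_0$, then $\im g>0$ for all $u>0$. The number of zeros is $0$ if $g_0>0$ and $1$ if $g_0<0$. The critical value of $\lambda$ is thus
\be
\lambda_c(Z)=\gamma-1-\frac Z2\,,\qquad Z\le Z_0\,.
\label{lc1}
\ee

If $Z>Z_0$, the curve $g$ passes from the upper to the lower half plane exactly once, at the solution $u$ of ${\cal Z}(u)=Z$. Call its real value there $g_1$. For the signs $(g_1,g_0)=(+,+)$, $(-,+)$, $(-,-)$ and $(+,-)$, the count is $0$, $2$, $1$ and $-1$ respectively. The last is impossible. Since $g_0-g_1$ does not depend on $\lambda$, it follows that $g_0\ge g_1$. So there is no zero in $\re\nu\ge\frac32$ if $g_1>0$.

If instead $g_1<0$, there is a zero in $\re\nu>\frac32$. For $g_0\ne0$ this follows from the count. For $g_0=0$ it follows from $g'(\frac32)=\frac34(Z_0-Z)<0$. The critical value is therefore given by $g_1=0$, that is,
\be
\lambda_c(Z)=\frac13(u^2-2)\,S(u)-\re\psi(2+iu)\quad{\rm at}\quad Z={\cal Z}(u)\,,\qquad Z>Z_0\,.
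\label{lc2}
\ee
The two branches join continuously at $u=0$. We have shown that
\be
\nu_*<\tfrac32\,,\quad\nu_*=\tfrac32\,,\quad\nu_*>\tfrac32\qquad\mbox{according as}\qquad\lambda>\lambda_c\,,\quad\lambda=\lambda_c\,,\quad\lambda<\lambda_c\,.
\label{tri}
\ee

For large $u$ one has ${\cal Z}=\frac\pi6u^3-\frac12u^2+O(u)$ and $\lambda_c=\frac\pi6u-\frac12-\ln u+O(1/u)$, whence
\be
\lambda_c(Z)=\Big(\frac{\pi^2Z}{36}\Big)^{1/3}-\frac13\ln\frac{6Z}\pi-\frac13+O(Z^{-1/3})\,.
\label{lcas}
\ee
The leading terms reproduce the critical Hubble constant of \cite{CL}. Eqs. (\ref{lc1})-(\ref{lc2}) give in closed form the boundary which was traced numerically in \cite{GKNN}, and show that it has no other branch.

\section{Solutions of the Full Linear Response Equations}

\subsection{The general solution and its stability}

Let $J$ be retarded and conserved. The trace of (\ref{master}) is the local equation familiar from anomaly driven inflation \cite{Star80},
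\be
(3\zeta\Box+\kappa_1)\,\delta R=-J^a_{\ a}\,.
\label{trace}
\ee
Its unique retarded solution is
\be
\delta R=\frac1{3\zeta}\,\frac1{\nu^2-\nu_s^2}\,J^a_{\ a}\,,\qquad \nu_s^2=\frac94+\frac{\kappa_1}{3\zeta}\,,\quad\re\nu_s\ge0\,,
\label{solR}
\ee
or $\delta R=-J^a_{\ a}/\kappa$ if $\zeta=0$. Applying $\cD$ to (\ref{master}) removes $Y$ and gives $\varepsilon F\,\cD E=\cD J$, which determines $\cD E$. Substituting back into (\ref{master}) we obtain
\be
\kappa E=J-\zeta\,Y[\delta R]-\frac{\Psi+\lambda}{F}\,\cD J\,.
\label{solE}
\ee
This proves uniqueness.

Conversely, define $\delta R$ and $E$ by (\ref{solR}) and (\ref{solE}). Each term of $E$ is retarded and conserved. Its trace is $-\delta R$ by (\ref{trace}). Applying $\cD$ and using $w(\Psi+\lambda)=F-Z$ gives $\varepsilon\,\cD E=F^{-1}\cD J$. Hence (\ref{master}) holds.

It remains to solve the classical equation $\delta G^a_{\ b}[h]=E^a_{\ b}$. As usual this is done with the retarded Green's function in de Donder gauge, the gauge condition being preserved because $E$ is conserved. The result is unique up to gauge transformations \cite{FH}. Thus (\ref{forced}) has exactly one retarded solution modulo gauge. It is smooth for all time and depends causally on $J$.

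Let $\nu_{\rm max}=\max(\nu_*,\re\nu_s)$, omitting $\nu_s$ if $\zeta=0$. For $\omega>\nu_{\rm max}$ the functions in (\ref{solR}) and (\ref{solE}) are bounded and holomorphic in $\re\nu\ge\omega>0$, so (\ref{est}) applies to them. The Weyl tensor is controlled by $E$ through the Bianchi identity, as shown in (\ref{weyl}). Therefore, for every $\omega>\nu_{\rm max}$ and every $m$, the gauge invariant perturbation of the Riemann tensor obeys
\be
\big\|\delta R^{ab}_{\ \ cd}\big\|_m(t)\le C\int_0^\infty dT\,e^{(\omega-\frac32)T}\,\|J\|_{m+n}(t-T)\,.
\label{main}
\ee
Here $n$ is a fixed integer, and $C$ depends only on $\omega$, $m$ and the couplings.

The exponent is optimal. Take a homogeneous shear source with frame components $J_{ij}=e_{ij}f(t)$, where $e_{ij}$ is constant and tracefree and $f$ has compact support. This source is TT, and $q^{ij}[J]=e_{ij}f$. On homogeneous scalars $U(s)$ simply translates $a^{3/2}q$ in time, by (\ref{V}). The Laplace transform of $a^{3/2}E_{ij}$ is thus that of $a^{3/2}J_{ij}$ divided by $\varepsilon F(\nu)$. If $f$ is chosen so that the numerator does not vanish at the rightmost zero of $F$, there is a pole on $\re\nu=\nu_*$. This is incompatible with $E=o(a^{\nu_*-3/2})$.

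If $\re\nu_s>\nu_*$, take $J=Y[f(t)]$ instead. By (\ref{solR}) the function multiplying $f$ in $\delta R$ is $(\nu^2-\frac{25}4)/[\zeta(\nu^2-\nu_s^2)]$. Its pole is not cancelled, since $\nu_s^2-\frac{25}4=\kappa/3\zeta\ne0$. So in either case there is a solution of the first kind which is not $o(a^{\nu_{\rm max}-3/2})$.

Combining this with (\ref{tri}), we conclude that {\it the curvature perturbations of all solutions of the first kind tend to zero if and only if}
\be
\lambda>\lambda_c(Z)\qquad\mbox{and}\qquad\big(\ \zeta=0\ \ \mbox{or}\ \ \kappa_1/\zeta<0\ \big)\,.
\label{crit}
\ee
When (\ref{crit}) holds, (\ref{main}) also shows that every variation of the second kind which is bounded in the norms $\|\cdot\|_m$ has a bounded response, and every decaying one has a decaying response. This is a linear cosmic no-hair theorem for the unreduced semi-classical equations. If $\lambda<\lambda_c$ or $\kappa_1/\zeta>0$, some solutions grow exponentially.

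\subsection{Low energy solutions}

Consider now small curvature, for which $\kappa\simeq1$ and $Z\simeq1/\varepsilon\gg1$. If $\alpha_R$ is of order $b$ at the scale $\mu^2=(bG_N)^{-1}$, then $\lambda\simeq-\frac12\ln Z$. By (\ref{lcas}) this is below $\lambda_c$, so runaways are present. We wish to separate them from the remaining solutions without approximation. As in \cite{AMM} we take the source to be tracefree, so that $\delta R=0$, but we keep all helicities. Then (\ref{master}) reads
\be
\kappa\,F_0\,E=J\,,\qquad F_0\equiv\frac FZ=1+\frac{w(\Psi+\lambda)}Z\,.
\ee
Fix $\omega\in(-\frac32,-1)$, let $Z>1$, and suppose that
\be
\eh\equiv\frac{1+|\lambda|+\ln Z}Z
\ee
is smaller than a suitable constant depending only on $\omega$. The constants $C$ in this subsection are independent of $Z$ and $\lambda$.

Since $w\Psi$ is holomorphic for $\re\nu>-\frac32$, we have
\be
|F_0-1|\le C\,\eh\,(1+|\nu|)^3\qquad(\re\nu\ge\omega)\,.
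\label{F0}
\ee
In particular $|F_0|\ge\frac12$ on the rectangle $\omega\le\re\nu\le\frac32$, $|\im\nu|\le1$, and $F$ is positive on its real segment. By Sec. V A there are exactly two zeros $\nu_\pm$ in the right half plane. Let $w_\pm$ be the values of $w$ there. At a zero,
\be
Z=|w||\Psi+\lambda|\le|w|\,\big[C+|\lambda|+\ln(1+|w|)\big]\,.
\ee
Treating $|w|\ge Z$ and $|w|<Z$ separately, we get
\be
|w_\pm|^{-1}\le C\,\eh\,.
\label{planck}
\ee
For the natural value of $\lambda$ above, both zeros therefore lie at the scale $(bG_N)^{-1/2}$ or beyond, up to a logarithm. This proves, for all helicities, the assertion of \cite{AMM} that the runaways are Planckian.

There are no other zeros in $\re\nu\ge\omega$. Indeed for $\re\nu\le0$ and $u=\im\nu>0$ one has $\im\Psi>0$, and hence
\be
\im g>\im\frac Zw=\frac{2Z\,u\,|\re\nu|}{|w|^2}\ge0\,.
\ee
All zeros with $\re\nu\le0$ are thus real, and the segment $[\omega,0]$ has already been excluded. The same inequality gives $|F_0|\ge2|\omega u|/|w|$ on the line $\re\nu=\omega$. Together with the bound on the rectangle this yields
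\be
|F_0|^{-1}\le C\,(1+|\nu|)\qquad(\re\nu=\omega)\,.
\label{F0low}
\ee

Now introduce the real polynomial $P$ and the function $\Phi_0$,
\be
P(w)=\Big(1-\frac w{w_+}\Big)\Big(1-\frac w{w_-}\Big)\,,\qquad \Phi_0=\frac P{F_0}\,.
\ee
For any retarded TT tensor $\tau$, the pair
\be
J=P(\cD)\,\tau\,,\qquad \kappa E=\Phi_0\,\tau
\label{lowsol}
\ee
is an exact and causal solution of (\ref{master}). The source $J$ is obtained from $\tau$ by a local operation, and by (\ref{planck}), $\|J-\tau\|_m\le C\eh\,\|\tau\|_{m+4}$.

The function $\Phi_0$ is holomorphic and polynomially bounded in $\re\nu\ge\omega$. By (\ref{F0}), (\ref{planck}) and (\ref{F0low}), $|\Phi_0-1|\le C\eh\,(1+|\nu|)^5$ on the line $\re\nu=\omega$. Condition (iii) of Sec. III holds because $P$ is even in $\nu$ and
\be
\psi(\tfrac32)=\psi(\tfrac12)+2=\psi(-\tfrac12)\,.
\ee
Applying (\ref{est}) to $\Phi_0-1$ we conclude that
\be
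\|\kappa E-\tau\|_m(t)\le C\,\eh\int_0^\infty dT\,e^{(\omega-\frac32)T}\,\|\tau\|_{m+20}(t-T)\,,
\label{low}
\ee
where $C$ depends only on $\omega$ and $m$. Thus the classical equation $\kappa E=\tau$ holds with an error of order $\eh$, uniformly for all time and up to the horizon. There are no secular terms.

In the unstable case $\lambda<\lambda_c$, the family (\ref{lowsol}) contains every bounded solution with a tracefree source. Since $g_0>0$, the count of Sec. V B places both $\nu_\pm$ in $\re\nu>\frac32$. The other zeros $-\nu_\pm$ of $P$ then lie outside $\re\nu\ge\omega$, so $1/\Phi_0$ also satisfies (i)-(iii). Given any solution, put $\tau=\kappa\,\Phi_0^{-1}E$. Then (\ref{lowsol}) holds, and by (\ref{est}) all the norms $\|E\|_m$ are bounded in time if and only if all the norms $\|\tau\|_m$ are.

The decay of these solutions is set by the next zero of $F$. On the interval $(-\frac32,0]$,
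\be
F=Z-\frac2{\nu+\frac32}+O(1+|\lambda|)
\ee
uniformly. Hence $F$ has a zero there, and the largest one is
\be
\nu_1=-\frac32+\frac2Z\,\big[1+O(\eh)\big]\,.
\label{nu1}
\ee
For fixed couplings, (\ref{est}) applies to $\Phi_0$ with any $\omega\in(\nu_1,-1)$.

\section{Backreaction of the Cosmological Horizon Modes}

A variation of the second kind has the form $\tau_{ab}=a^{-2}\sigma_{ab}$, with $\sigma_{ab}$ conserved and tracefree in flat space. If $\sigma_{ab}$ is smooth up to $\eta=0$, then $\|\tau\|_m=O(a^{-4})$. The tensor $P(\cD)\tau$ is again of this form, since $\cD$ acts on frame components through $\eta\partial_\eta$, $\eta\partial_i$ and constants.

To use (\ref{lowsol}) we must switch $\tau$ on while keeping it TT. For any function $p$, with a prime denoting $\partial_\eta$, the tensor
\be
\sigma_{00}=\triangle^2p\,,\quad\sigma_{0i}=\partial_i\triangle p'\,,\quad
\sigma_{ij}=\tfrac12\partial_i\partial_j(3p''-\triangle p)+\tfrac12\delta_{ij}\triangle(\triangle p-p'')
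\label{pot}
\ee
is conserved and tracefree. So is the tensor with $\sigma_{00}=0$, $\sigma_{0i}=\triangle v_i$, $\sigma_{ij}=\partial_iv_j'+\partial_jv_i'$, for any divergence free $v_i$. Poisson's equation is solvable in smooth functions when no falloff is required. Hence any smooth $\sigma_{ab}$ is the sum of these two tensors and a purely spatial transverse tracefree one. Multiplying $p$, $v_i$ and the last tensor by a smooth step function of $\eta$ gives a retarded TT tensor which agrees with $\tau$ for $t\ge t_1$. Thus (\ref{lowsol}) and (\ref{low}) apply to every smooth variation of the second kind.

The horizon modes of \cite{AMM} are the case $p\propto e^{\mp ik\eta+i\vec k\cdot\vec x}$, for which (\ref{pot}) reduces to $\sigma_{ab}=\partial_a\partial_b\triangle p$. Eq. (\ref{lowsol}) extends each of them, and each smooth superposition, to an exact solution. For $t\ge t_1$ its full stress tensor is $\delta\langle T^a_{\ b}\rangle_R=E^a_{\ b}/8\pi G_N$.

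The norms in (\ref{main}) and (\ref{low}) include the sphere $|\vec y|=1$. Hence no singularity can form on the horizon, for any values of the couplings. For the low energy solutions the Ricci perturbation there exceeds the source only by the correction (\ref{low}). The static superposition of \cite{AMM}, with energy density proportional to $(1-|\vec y|^2)^{-2}$, is singular on this sphere at every time. Its divergence has to be present in the initial state, and cannot arise by linear evolution from a smooth one.

The late time behavior of a single mode is modified by the non-local term. Take $\sigma_{00}=e^{-ik\eta+i\vec k\cdot\vec x}$ for $t\ge t_1$, with $k\ne0$ and a fixed switching function. The scalar form of (\ref{est}), applied to $q^{++}[\tau]=O(a^{-2})$, gives
\be
\kappa E_{tt}=\tau_{tt}+O(\eh\,a^{-4})\,.
\ee
This confirms the energy density found in \cite{AMM}. Similarly $q^{+i}$ shows that the momentum density is $O(a^{\omega-5/2})$. For the spatial stresses (\ref{est}) gives only $O(a^{\omega-3/2})$, for every $\omega>\nu_1$. We now show that this cannot be improved.

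Omit the factor $e^{i\vec k\cdot\vec x}$, put $\chi=a^{3/2}q^{++}[\tau]=e^{-t/2}\sigma_{00}$, and define
\be
\hat\chi(\nu)=\int dt\,J_\nu(ke^{-t})\,\chi(t)\,,
\ee
where $J_\nu$ is the Bessel function. It satisfies $(\partial_t^2+k^2e^{-2t})J_\nu=\nu^2J_\nu$. For large $\re\nu$, the transform of the solution $\cV$ of (\ref{wave}) therefore obeys $\partial_s^2\hat\cV=\nu^2\hat\cV$. It decays as $s\to\infty$, because $\cV$ is bounded and supported in $t\ge t_0+s$. So $\hat\cV=e^{-\nu s}\hat\chi$, and the response $\chi_E=\kappa\,a^{3/2}q^{++}[E]$ has
\be
\hat\chi_E(\nu)=\Phi_0(\nu)\,\hat\chi(\nu)\,.
\ee
At late times $\chi=e^{-t/2}+ike^{-3t/2}+\cdots$. Hence $\hat\chi$ continues meromorphically, with a pole at $\nu=-\frac32$ of residue $ik(k/2)^{-3/2}/\Gamma(-\frac12)\ne0$. As $\hat\chi$ does not depend on the couplings, (\ref{nu1}) shows that $\hat\chi(\nu_1)\ne0$ for small enough $\eh$. Also $P\ne0$ at $\nu_1$, by (\ref{planck}). Thus $\hat\chi_E$ has a pole at $\nu_1$.

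Suppose that $\|E\|_0=O(a^{\omega'-3/2})$ for some $\omega'\in(-\frac32,\nu_1)$. The tensor $\Sigma_{ab}=\kappa a^2E_{ab}$ is conserved in flat space, so $\Sigma_{00}''=-k_ik_j\Sigma_{ij}=O(|\eta|^{-\omega'-5/2})$. Integrating twice gives
\be
\chi_E=e^{-t/2}\,\Sigma_{00}={\rm const}\cdot e^{-t/2}+O(e^{\omega't})\,.
\ee
Then $\hat\chi_E$ could have no pole in $\re\nu>\omega'$ other than $\nu=-\frac12$, which is a contradiction. The exact decay exponent of a horizon mode is therefore
\be
\limsup_{t\to\infty}\frac{\ln\|\delta\langle T^a_{\ b}\rangle_R\|_0}{\ln a}=\nu_1-\frac32=-3+\frac{2\varepsilon}\kappa\,\big[1+O(\eh)\big]\,.
\label{tail}
\ee

The slow part is an anisotropic stress. Physically, the mode generates Weyl curvature falling roughly as $a^{-3}$, and this polarizes the vacuum through the last term of (\ref{N}). To first order in $\varepsilon$ the same exponent occurs for the decaying gravitational wave in the order reduced tensor equation of \cite{FPRV}.

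\section{Summary and Conclusions}

We have solved the linear response equations of conformal matter about the BD state without approximation. The essential step is (\ref{ident}), which identifies the flat space logarithmic kernel, together with its secular companion $\ln a$, as a retarded digamma function of the de Sitter wave operator. The equations can then be inverted algebraically, with the result (\ref{solR})-(\ref{solE}).

The bound (\ref{main}) shows that the zeros of the spectral function of \cite{CL,GKNN}, together with the local trace mode, control every smooth perturbation up to and including the horizon. The count of those zeros gives the necessary and sufficient condition (\ref{crit}). For conformal matter, linear stability about de Sitter space thus holds in an explicitly known range of couplings and fails outside its closure.

At small curvature with natural couplings it fails, but in the tracefree sector only through two Planckian exponents. The bounded solutions of that sector are exactly those of the form (\ref{lowsol}) with bounded $\tau$, and they obey (\ref{low}). This is a precise form, for all helicities, of the validity of the semi-classical approximation asserted in \cite{AMM}. It includes the horizon modes, which are not amplified on the horizon and whose stresses decay according to (\ref{tail}).

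These results are confined to linear order, to conformal matter, and to perturbations of the flat patch which are switched on at a finite time. They do not apply to states that are singular from the outset, and they do not address the quantization of the metric. We have not tried to minimize the number of derivatives in (\ref{low}), so that bound is most useful for sources varying on scales comparable to the horizon.

\appendix

\section{The Logarithmic Kernel in de Sitter Space}

With $\chi=a^{3/2}q$ and $\cV=a^{3/2}V$, Eq. (\ref{ext}) becomes
\be
(\partial_t^2-\partial_s^2-e^{-2t}\triangle)\,\cV=0\,,\qquad\cV|_{s=0}=\chi\,,
\label{wave}
\ee
where time derivatives are at fixed $\vec x$. By causality we may suppose that $\chi$ has compact spatial support, and replace $\triangle$ by $-k^2$. For $t'=t-T$ and $0\le s\le T$, let
\be
\rho^2=e^{-2t}+e^{-2t'}-2e^{-t-t'}\cosh s=e^{-2t'}\varrho\,,\qquad \varrho=1+e^{-2T}-2e^{-T}\cosh s\,.
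\ee
At fixed $t'$ one finds
\be
(\partial_t\rho^2)^2-(\partial_s\rho^2)^2=4e^{-2t}\rho^2\,,\qquad(\partial_t^2-\partial_s^2)\rho^2=4e^{-2t}\,.
\ee
By Bessel's equation $\cJ(\varrho)\equiv J_0(k\rho)$ then satisfies the wave equation in (\ref{wave}). It equals $1$ on the characteristic $s=t-t'$, so its product with $\theta(t-t'-s)$ is also a solution for $s>0$. Integrating this product against $\chi(t')$ and applying $-\partial_s$ gives
\be
\cV(s,t)=\chi(t-s)+\int_s^\infty dT\,\cK(T,s)\,\chi(t-T)\,,\qquad\cK=-(\partial_s\varrho)\,\cJ'(\varrho)\,.
\label{V}
\ee
Since $\partial_s\varrho=-2e^{-T}\sinh s$ vanishes at $s=0$, this has the required boundary value. It is therefore the retarded solution.

By Gauss' integral for the digamma function,
\be
\psi\big(\nu+\tfrac12\big)=-\lim_{\xi\to0}\left\{\ln\xi+\gamma+\int_\xi^\infty\frac{e^{-\nu s}\,ds}{2\sinh(s/2)}\right\}.
\label{gauss}
\ee
The operator $\Psi$ is obtained by replacing $e^{-\nu s}$ with $U(s)$. As $\cK=O(s)$, the second term of (\ref{V}) contributes a convergent integral. To evaluate it put
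\be
z=2e^{-(t+t')/2}\sinh\frac s2\,,\qquad d=2e^{-(t+t')/2}\sinh\frac T2=\eta-\eta'\,,
\ee
so that $\rho^2=d^2-z^2$. With $z=d\sin\vartheta$,
\be
\int_0^T\frac{\cK\,ds}{2\sinh(s/2)}=-k\,e^{-(t+t')/2}\int_0^{\pi/2}\!d\vartheta\,J_1(kd\cos\vartheta)=\frac{\cos kd-1}{2\sinh(T/2)}\,.
\ee
Here we used $\int_0^{\pi/2}J_1(x\cos\vartheta)\,d\vartheta=(1-\cos x)/x$. The $-1$ cancels the contribution of the first term of (\ref{V}), leaving
\be
a^{3/2}\,\Psi q=-\lim_{\xi\to0}\left\{(\ln\xi+\gamma)\chi(t)+\int_\xi^\infty dT\,\frac{\cos k(\eta-\eta')}{2\sinh(T/2)}\,\chi(t-T)\right\}.
\label{Psi}
\ee

Now apply $a^{-1/2}K/2$, as defined in (\ref{K}), to $a^2q=a^{1/2}\chi$. Because
\be
\sqrt{\frac{a(t')}{a(t)}}\ \frac{d\eta'}{\eta-\eta'}=\frac{dt'}{2\sinh(T/2)}\,,
\ee
the integral is the one in (\ref{Psi}). The cutoff $T>\xi$ corresponds to $\eta-\eta'>\xi/a+O(\xi^2)$. The local term is therefore $-(\ln\xi+\gamma+\ln\mu-\ln a)\chi$. Subtracting $(\ln a)\chi$ proves (\ref{ident}).

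\section{Estimates inside the Horizon}

We first bound the kernel in (\ref{V}). For $j\ge1$ the $j$th derivative of $\cJ$ is
\be
\cJ^{(j)}(\varrho)=\frac1{j!}\left(-\frac{k^2e^{-2t'}}4\right)^j\left[\,j!\Big(\frac2{k\rho}\Big)^jJ_j(k\rho)\right].
\label{Jj}
\ee
By Poisson's integral, the square bracket is the Fourier transform of the probability measure on the ball $|\vec x|<\rho$ with density proportional to $(\rho^2-|\vec x|^2)^{j-3/2}$. The factor $-k^2e^{-2t'}$ is the Laplacian in $\vec y$ at time $t'$. Since $\rho\le e^{-t'}-e^{-t}$, a ball of radius $\rho$ centered inside the horizon at time $t$ lies inside the horizon at time $t'$. Hence, for $|\vec x|\le e^{-t}$,
\be
\big|\cJ^{(j)}\chi(t')\big|\le C\,\|\chi\|_{2j}(t')\,.
\ee

Every $s$ derivative of $\varrho$ of positive order is $O(e^{-(T-s)})$. By the chain rule, $\partial_s^l\cK$ is a sum of terms $\cJ^{(j)}$ with $1\le j\le l+1$, each multiplied by $j$ such derivatives. So $\partial_s^l\cK=O(e^{-(T-s)})$. The only term with $j=1$ is $-(\partial_s^{l+1}\varrho)\cJ'$, and $(\partial_s^2-1)\partial_s\varrho=0$. So $\partial_s^l(\partial_s^2-1)\cK=O(e^{-2(T-s)})$.

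Differentiating (\ref{V}) in $s$ also produces boundary terms at $T=s$, where $\varrho=0$. By (\ref{Jj}) these are differential operators acting on $\chi(t-s)$, with bounded coefficients in the coordinates $(t,\vec y)$.

If $\omega>-1$, set $Q=1$, $c=0$ and $r=1$. If $\omega<-1$, set $Q=\nu^2-1$, $c=\Phi(1)$ and $r=2$. In either case $\omega+r>0$. At most $M+4$ derivatives in $s$ occur below, so with $n=2M+10$ we have shown that, for $|\vec x|\le e^{-t}$,
\be
\big|(3-\partial_s)^{M+2}Q(\partial_s)\cV\big|\le C\left\{\|\chi\|_n(t-s)+\int_s^\infty dT\,e^{-r(T-s)}\|\chi\|_n(t-T)\right\}.
\label{Vest}
\ee

By (i), (ii) and the Phragm\'en-Lindel\"of theorem, $|c|\le CB$. By (iii) the function
\be
\Phi_1=\frac{\Phi-c}{Q\,(\nu+3)^{M+2}}
\ee
is holomorphic in $\re\nu\ge\omega$. It is bounded by $CB|\nu+3|^{-2}$ on the boundary line, and hence throughout the half plane. Its inverse Laplace transform $\varphi_1$ is thus continuous, vanishes for $s\le0$, and obeys $|\varphi_1|\le CBe^{\omega s}$. Moreover
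\be
a^{3/2}\,\Phi q=c\,\chi+\int_0^\infty ds\,\varphi_1(s)\,(3-\partial_s)^{M+2}Q(\partial_s)\cV\,.
\ee
Insert (\ref{Vest}) and use
\be
\int_0^Tds\,e^{\omega s-r(T-s)}\le\frac{e^{\omega T}}{\omega+r}\,,\qquad\|\chi\|_0(t)\le2\int_0^1dT\,\|\chi\|_1(t-T)\,.
\ee
On removing the factor $a^{3/2}$ this gives (\ref{est}) for scalars with $m=0$.

The derivative $\partial_t$ at fixed $\vec y$ is a Killing vector, and so commutes with $\Phi$. So does $\partial/\partial x^i$, and converting it to $\partial/\partial y^i$ on both sides only introduces a factor $e^{-T}\le1$. This gives (\ref{est}) for all $m$.

For a TT tensor, in terms of its frame components,
\be
a^{-2}q^{++}=T^{tt}\,,\quad a^{-1}q^{+i}=T^{ti}+y^iT^{tt}\,,\quad q^{ij}=T^{ij}+y^iT^{tj}+y^jT^{ti}+y^iy^jT^{tt}\,.
\ee
This transformation and its inverse are polynomial in $\vec y$, so they change $\|\cdot\|_m$ by bounded factors. By (\ref{inter}) the scalar estimate applies to each $q^{AB}$. The weights $a^{-2}$ and $a^{-1}$ only add factors $e^{-2T}$ and $e^{-T}$. This completes the proof of (\ref{est}).

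Finally consider the Weyl tensor. Let $W_{abcd}=a\,\delta\bar C_{abcd}$, so that the frame components of $\delta C_{abcd}$ are $a^{-3}W_{abcd}$. By conformal covariance $\partial^aW_{abcd}=a\,\nabla_a\delta C^a_{\ bcd}$. By the contracted Bianchi identity, the right side is $a^4$ times a linear combination of frame components of $\nabla E$.

For a tensor with the symmetries of the Weyl tensor the left and right duals agree, so its curl is algebraically determined by its divergence. The flat wave operator acting on $W_{abcd}$ is therefore a combination of first derivatives of that divergence. It is bounded by $Ca^5\|E\|_2$ inside the horizon.

Kirchhoff's formula expresses $W$ as the integral of the spherical means of this source with the measure $(\eta-\eta')\,d\eta'\le a(t')^{-2}dt'$. The spheres lie inside the horizon. Hence $|W|\le C\int dt'\,a(t')^3\|E\|_2(t')$. Commuting with Killing vectors as before,
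\be
\|\delta C_{abcd}\|_m(t)\le C\int_0^\infty dT\,e^{-3T}\,\|E\|_{m+2}(t-T)\,.
\label{weyl}
\ee
For $\omega>-\frac32$ this convolution preserves the exponent $\omega-\frac32$, as required in (\ref{main}).

\end{document}
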